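# A trace-form proof of the classification of prime m-ideals of hermitian Witt groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astier and Unger classified the "prime ideals" of the Witt group of an algebra with involution. Their proof uses the continuity of hermitian signatures, the Lewis–Unger local-global principle and Scharlau's theorem on torsion. We give a short proof that uses none of these. It works at one ordering and rests on one explicit trace form. The theorems of Lewis–Unger and Scharlau follow as a corollary.

## 1. The theorem

Let $F$ be a formally real field. Let $(A,\sigma)$ be a central simple algebra with involution over $F$, of either kind; the centre may be $F\times F$. Write $W=W(A,\sigma)$ for the Witt group of nonsingular hermitian forms. It is a module over the Witt ring $W(F)$, whose fundamental ideal is denoted $I(F)$. A form has Witt class zero exactly when it is hyperbolic, that is, when its module is the direct sum of two totally isotropic submodules. A field written as a subscript denotes extension of scalars.

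### Signatures

We recall the definition from [BP, AU1]. Let $P$ be an ordering of $F$, with real closure $R$. Morita equivalence and Frobenius' theorem on division algebras reduce forms over $(A_R,\sigma_R)$ to one of the following cases (see [AU3, §2]).

| Forms | Witt group |
|---|---|
| hermitian over $R$, $R(\sqrt{-1})$ or $(-1,-1)_R$, with the standard involution | $\mathbb Z$, by Sylvester's signature |
| skew-hermitian over $(-1,-1)_R$ | $\mathbb Z/2$ |
| alternating over $R$, or forms for an exchange involution | $0$ |

In the first case, define $s_P$ as the composite $W\to W(A_R,\sigma_R)\cong\mathbb Z$. It is determined up to sign, and we fix either choice. In the other cases $P$ is called *nil*, and $s_P=0$. Since $W(R)=\mathbb Z$, the definition gives, for $q\in W(F)$ and $h\in W$,

$$
s_P(qh)=\operatorname{sign}_P(q)\,s_P(h), \tag{1}
$$

$$
s_P(h)=0\ \Longrightarrow\ 2h_R=0. \tag{2}
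$$

Let $X^*$ be the set of orderings $P$ with $s_P\neq0$.

### Statement

The following terms are those of [AU2].

A *prime m-ideal* of $W$ is a pair $(I,N)$, where $I$ is a prime ideal of $W(F)$ and $N$ is a proper submodule of $W$, such that

$$
qh\in N\iff q\in I\ \text{ or }\ h\in N. \tag{3}
$$

A *nontrivial morphism* from $W$ to $\mathbb Z$ is a pair $(f,g)$, where $f:W(F)\to\mathbb Z$ is a ring homomorphism and $g:W\to\mathbb Z$ is a nonzero additive map with $g(qh)=f(q)g(h)$. Two morphisms $(f,g)$ and $(f,g')$ are *equivalent* if $g'=\theta\circ g$ for an isomorphism $\theta:g(W)\to g'(W)$.

For an ordering $P$, and for $p$ equal to $0$ or an odd prime, put

$$
I_{P,p}=\operatorname{sign}_P^{-1}(p\mathbb Z)=pW(F)+\ker\operatorname{sign}_P,
$$

$$
N_{P,p}=s_P^{-1}\bigl(p\,s_P(W)\bigr)=pW+\ker s_P .
$$

**Theorem** (Astier–Unger [AU2, Propositions 6.5, 6.7 and 7.4]).

**(a)** *The prime m-ideals $(I,N)$ with $2\notin I$ are exactly the pairs $(I_{P,p},N_{P,p})$, where $P\in X^*$ and $p$ is $0$ or an odd prime.*

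**(b)** *The prime m-ideals $(I,N)$ with $2\in I$ are exactly the pairs $(I(F),N)$, where $N$ is a proper submodule containing $I(F)W$.*

**(c)** *The map $P\mapsto(\operatorname{sign}_P,s_P)$ induces a bijection from $X^*$ onto the set of equivalence classes of nontrivial morphisms from $W$ to $\mathbb Z$.*

In [AU2] this is written in terms of a *tuple of reference forms*. This is a tuple $H=(h_1,\dots,h_r)$ such that, at every non-nil $P$, some $s_P(h_i)$ is nonzero. The $H$-signature $\operatorname{sign}^H_P$ is $\pm s_P$, with the sign chosen to make the first nonzero value on the tuple positive. Given such an $H$, the set $X^*$ is the set of non-nil orderings, by definition. Replacing $s_P$ by $-s_P$ changes nothing in the Theorem. So the statement above gives the full statement of [AU2], for every $H$.

### Previous work

The prime ideals of $W(F)$ were classified by Harrison [H] and Lorenz–Leicht [LL]. In the hermitian case, the difficulty is to show that $\ker s_P\subseteq N$. Astier and Unger derive this inclusion from four results:

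1. The map $P\mapsto\operatorname{sign}^H_Ph$ is continuous [AU1, 7.2]. This requires the existence of reference forms [AU1, 6.4].
2. For every clopen set of orderings, some $2$-power multiple of its characteristic function is the total signature of a quadratic form [L, VIII, 6.10].
3. A hermitian form whose signatures all vanish is torsion (Lewis–Unger [LU, 4.1]).
4. The torsion of $W$ is $2$-primary (Scharlau [S1, 5.1]).

There are later proofs and extensions of the local-global principle in item 3, by Becher–Unger [BU], First [F] and Astier–Unger [AU4]. The last uses a pairing of hermitian forms and a hermitian law of inertia. For involutions of the first kind, Garrel [G] determines the prime ideals of a *mixed Witt ring* that contains $W$. As he notes, this differs from the Theorem: his ideals must also respect a product of hermitian forms.

### What is new

We replace all four results above by the lemma of §2, which we prove directly. Beyond the definition of the signature, the proof needs only elementary algebra and the uniqueness of real closures. It uses no topology, no reference forms and no product of hermitian forms, and it treats all types of involution together. I know of no earlier proof of the Theorem that avoids the local-global principle.

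The tools themselves are known. Transfer and Frobenius reciprocity are due to Scharlau, and are used to control scalar extension in [S1] and [BL]. The formula for the signature of a trace form goes back to Sylvester and Knebusch [S2, Chapter 3, 4.5]. Astier and Unger [AU3, Lemma 4.1] apply a transfer after isolating one ordering by a Pfister form, in order to study the *image* of the signature. For the kernel they rely on items 3 and 4. The point here is that this construction also produces an annihilator, and so controls the *kernel* directly.

## 2. An explicit annihilator

**Lemma.** *Let $P$ be an ordering of $F$ and let $h\in W$ satisfy $s_P(h)=0$. Then $h$ is annihilated by an element of $W(F)$ whose signature at $P$ is a power of $2$.*

*Proof.* Let $R$ be the real closure at $P$. If $q$ works for $2h$, then $2q$ works for $h$. So by (2) we may assume that $h_R$ is hyperbolic.

Let $V$ be the module of $h$. Split $V_R$ into two totally isotropic submodules and consider the projection onto one along the other. Its matrix in an $F$-basis of $V$ has entries in some finite extension $L\subseteq R$ of $F$. Taking its image and kernel over $L$, we get

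$$
V_L=U\oplus U',
$$

where $U$ and $U'$ are totally isotropic $A_L$-submodules.

*Every trace form from $L$ annihilates $h$.* Let $(E,b)$ be a nonsingular symmetric bilinear space over $L$, and put $q=\operatorname{Tr}_{L/F}\circ\, b$. This is a nonsingular form over $F$, since $L/F$ is separable. On $E\otimes_FV=E\otimes_LV_L$ we have

$$
q\otimes_F h=(\mathrm{id}_A\otimes\operatorname{Tr}_{L/F})\circ(b\otimes_L h_L),
$$

because both sides send $(x\otimes v,\,y\otimes w)$ to $\operatorname{Tr}_{L/F}(b(x,y))\,h(v,w)$. Hence $E\otimes_LU$ and $E\otimes_LU'$ are complementary totally isotropic submodules, and $qh=0$.

*The signature of $q$.* Let $\tau_0,\dots,\tau_n$ be the distinct $F$-embeddings $L\to R$, with $\tau_0$ the inclusion. Put $C=R(\sqrt{-1})$. Then $L\otimes_FR\cong R^{n+1}\times C^t$ for some $t$, and the factors $R$ correspond to the $\tau_i$. Thus $q_R$ is the orthogonal sum of the scalar extensions $\tau_i(b)$ and of $t$ forms $\operatorname{Tr}_{C/R}\circ\, b'$ with $b'$ bilinear over $C$. Each of the latter is isometric to its negative, through multiplication by $\sqrt{-1}$, and so has signature zero. Therefore

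$$
\operatorname{sign}_Pq=\sum_{i=0}^n\operatorname{sign}\tau_i(b). \tag{4}
$$

*The choice of $b$.* For each $i\ge1$ there is an element $c_i\in L$ with

$$
c_i>0>\tau_i(c_i).
$$

Otherwise $\tau_i:L\to\tau_i(L)$ would preserve order. By the uniqueness of real closures (Artin–Schreier; see [L, VIII, §2]), it would then extend to an $F$-automorphism of $R$. But such an automorphism is the identity, since it preserves order and permutes the finitely many roots in $R$ of each nonzero polynomial over $F$.

Take

$$
b=\langle1,c_1\rangle\otimes\cdots\otimes\langle1,c_n\rangle,
$$

with $b=\langle1\rangle$ if $n=0$. The form $\tau_0(b)$ has signature $2^n$. For $i\geq1$, the form $\tau_i(b)$ has the factor $\langle1,\tau_i(c_i)\rangle$ of signature zero. So (4) gives $\operatorname{sign}_Pq=2^n$. ∎

## 3. Proof of the Theorem

**The prime ideals of $W(F)$.** We include the classical argument of [H, LL]. Let $I$ be a prime ideal. For $a\in F^\times$ we have $\langle a\rangle^2=1$, so the image $\chi(a)$ of $\langle a\rangle$ in the domain $W(F)/I$ is $\pm1$.

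If $2\in I$, then $\chi(a)=1$ for all $a$, and so $I=I(F)$.

Suppose $2\notin I$. The map $\chi$ is multiplicative, and $\chi(-1)=-1\ne1$. If $\chi(a)=\chi(b)=1$, then $a+b\ne0$, and the isometry $\langle a,b\rangle\cong\langle a+b,\,ab(a+b)\rangle$ gives $2=2\chi(a+b)$. Thus $\chi(a+b)=1$. It follows that $\chi$ is the sign function of an ordering $P$, and that $q\equiv\operatorname{sign}_Pq\pmod I$ for all $q$. Hence $I=I_{P,p}$, where $p$ is the characteristic of $W(F)/I$.

**(a)** Let $(I,N)$ be a prime m-ideal with $2\notin I$, so that $I=I_{P,p}$. If $s_P(h)=0$, the Lemma gives $q\notin I$ with $qh=0\in N$. By (3), $h\in N$. Thus

$$
\ker s_P\subseteq N .
$$

Since $N$ is proper, $P\in X^*$. Choose $e\in W$ such that $s_P(e)$ generates $s_P(W)$. Then $W=\mathbb Ze\oplus\ker s_P$, so $e\notin N$. For an integer $m$, (3) now gives

$$
me\in N\iff m\in I\iff m\in p\mathbb Z .
$$

Hence $N=p\mathbb Ze\oplus\ker s_P=N_{P,p}$.

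Conversely, let $P\in X^*$ and choose $e$ as above. The group $N_{P,p}$ is the kernel of the surjection $W\to\mathbb Z/p\mathbb Z$ that sends $h$ to the class of $s_P(h)/s_P(e)$. Since $\mathbb Z/p\mathbb Z$ is a domain, (1) shows that $(I_{P,p},N_{P,p})$ is a prime m-ideal.

**(b)** If $(I,N)$ is prime and $2\in I$, then $I=I(F)$, and $I(F)W\subseteq N$ by (3). Conversely, let $N$ be a proper submodule containing $I(F)W$. If $q\in I(F)$, then $qh\in N$. If $q\notin I(F)$, then $q-1\in I(F)$, so $qh\equiv h\pmod N$. Thus (3) holds.

**(c)** For $P\in X^*$, the pair $(\operatorname{sign}_P,s_P)$ is a nontrivial morphism by (1), and its first component determines $P$. Conversely, let $(f,g)$ be a nontrivial morphism. Then $(\ker f,\ker g)$ is a prime m-ideal with $W(F)/\ker f\cong\mathbb Z$. By (a), it equals $(\ker\operatorname{sign}_P,\ker s_P)$ for some $P\in X^*$. Hence $f=\operatorname{sign}_P$, and $s_P(h)\mapsto g(h)$ is an isomorphism $s_P(W)\to g(W)$. ∎

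## 4. Two complements

Neither result in this section was used above. The first shows that the Lemma also proves the two torsion theorems on which the original proof depends.

**Corollary** (Lewis–Unger [LU], Scharlau [S1]). *If $s_P(h)=0$ for every ordering $P$, then $2^kh=0$ for some $k$. In particular, every torsion element of $W$ has $2$-power order.*

*Proof.* Otherwise the annihilator of $h$ in $W(F)$ contains no power of $2$, so it lies in a prime ideal that does not contain $2$. This prime ideal is some $I_{P,p}$. But the Lemma gives an element of the annihilator outside $I_{P,p}$, a contradiction. The last assertion follows because every $s_P$ vanishes on torsion elements. ∎

Astier and Unger also show that a tuple of reference forms can be replaced by a single form [AU2, 3.2 and 3.3(i)]. They use continuity and quadratic forms with prescribed signatures. Integer coefficients are enough.

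**Proposition.** *Let $H=(h_1,\dots,h_r)$ be a tuple of reference forms on modules $V_1,\dots,V_r$. Let $B$ be an integer greater than every $\dim_FV_i$, and put*

$$
h_0=\sum_{i=1}^rB^{\,r-i}h_i .
$$

*Then $\operatorname{sign}^H_Ph_0>0$ at every non-nil $P$. Hence $h_0$ is a reference form, and $\operatorname{sign}^{(h_0)}=\operatorname{sign}^H$.*

*Proof.* Morita equivalence preserves the length of a module, so

$$
|s_P(h_j)|\le\operatorname{length}_{A_R}(V_j)_R\le\dim_FV_j\le B-1 .
$$

Let $i$ be the first index with $s_P(h_i)\neq0$. Its term in $s_P(h_0)$ has absolute value at least $B^{r-i}$. The later terms together have absolute value at most

$$
(B-1)\sum_{j>i}B^{r-j}=B^{r-i}-1.
$$

So $s_P(h_0)$ is nonzero and has the same sign as $s_P(h_i)$. ∎
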